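# Calculation of the Tail and the High Topological Moments of the Linking Number of Two Entangled Polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the free energy which two ideal closed lattice polymers of length $L$ must pay for a linking number $m\ge k$. It is asymptotic to $L^{1/3}I(k/L^{2/3})$, where $I$ is given by a variational formula. This holds for all $k$ from $L^{1/4}$ times a power of $\log L$ up to $o(L^2)$. The function $I$ is an exact power $4/5$ below a transition point and behaves like a square root at infinity. The high moments $\langle|m|^p\rangle^{1/p}$ follow, with their constants.

## I. The Problem

Let a polymer $P_1$ live on $\mathbb Z^3$ and a polymer $P_2$ on the dual lattice $(\mathbb Z+\frac12)^3$. Each is a random walk which jumps to every neighbor at rate one, conditioned to be back at its root at time $L$. The two are independent and never touch, so their Gauss linking number $m$ is an integer. We ask for its distribution at large $L$.

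Ferrari, Kleinert and Lazzizzera [1] posed this question. They calculated $\langle m^2\rangle$ from a Chern–Simons theory, proposing a cubic lattice as cutoff. Second moments are also treated in [2,3], and a limit law is known for a different model of random links [4]. For large linking numbers, Otto and Vilgis [5] used a second-order cumulant approximation. The closest work is Marko's [6]. From scaling arguments and simulations of tethered ideal rings he found $\langle m^2\rangle\propto L^{1/2}$, and a free energy growing like $|m/L^{1/4}|^{4/3}$ beyond this scale.

Here we prove the leading asymptotics of $\log\mathbb P(m\ge k)$, including constants. In our model the exponent beyond the typical scale is $4/5$, and it changes to $1/2$ at $k\asymp L^{2/3}$. We also obtain the entire crossover. The result is stated in Section VII. Excluded volume is ignored, as in [1].

## II. Densities, Currents and Their Cost

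We write $e$ for edges of the first lattice and $f$ for edges of the second. A current is an antisymmetric function of oriented edges, and sums count each edge once. A walk has a local time $\ell$ and a current $J$, its net number of crossings.

Let $G=(-\Delta)^{-1}$ be the lattice Green function, $G_0=G(0)$, and $K=\operatorname{curl}G$. Then
$$m=\langle J_1,A\rangle,\qquad A=KJ_2. \tag{1}$$
Indeed, if $J_1=\operatorname{curl}\Sigma$ for a spanning surface $\Sigma$, then $\langle J_1,A\rangle$ equals the intersection number $\langle\Sigma,J_2\rangle$. The ranges of $K$ and $K^T$ are divergence free. The asymptotics of $\nabla G$ [7], the Hardy–Littlewood–Sobolev (HLS) inequality and Parseval's identity give
$$|K(e,f)|\le \frac C{|e-f|^{2}},\qquad \|K^Tu\|_3\le C\|u\|_{3/2},\qquad \sum_{f\ni y}\sum_eK(e,f)^2=4G_0 . \tag{2}$$

A *pair* consists of a density $\rho=\phi^2$ and a current $j$, both finitely supported. It is *closed* if $\operatorname{div}j=0$. Its cost is
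$$\mathcal E(\rho,j)=\sum_{e=xy}\big[(\phi_x-\phi_y)^2+F(\phi_x\phi_y,j_e)\big],\qquad F(w,j)=\sup_a\,[aj-2w(\cosh a-1)]. \tag{3}$$
This is the usual rate function for density and current [8]. It is convex and homogeneous of degree one in $(\rho,j)$, hence subadditive. We have
$$c\min(j^2/w,|j|)\le F\le j^2/4w,\qquad F=(1+O(j^2/w^2))\,j^2/4w. \tag{4}$$
With Sobolev's inequality this gives
$$|j_e|\le C(\sqrt{\phi_x\phi_yF}+F),\qquad \|j\|_{3/2}\le C\mathcal E. \tag{5}$$

**Lemma 1.** For an unconditioned walk of duration $T$ and a finite box $B$,
$$\mathbb E\big[e^{\langle J,a\rangle+\langle\ell,v\rangle};\text{ stays in }B,\text{ ends at }y\big]\le\exp\sup\big[\langle j,a\rangle+\langle\rho,v\rangle-\mathcal E(\rho,j)\big],$$
where the supremum is over pairs of mass $T$ in $B$. For a topologically closed convex set $\Gamma$ of such pairs, the walk closes with $(\ell,J)\in\Gamma$ with probability at most $\exp(-\inf_\Gamma\mathcal E)$.

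*Proof.* The left side is a matrix element of $e^{T\mathcal L}$, where
$$\langle\phi,\mathcal L\phi\rangle=\sum_e2(\cosh a_e-1)\phi_x\phi_y+\langle v,\phi^2\rangle-\|\nabla\phi\|_2^2 .$$
The quantity $\log\|e^{T\mathcal L}\|$ is at most the maximum of this form over $\|\phi\|_2^2=T$. This proves the first claim. The second follows from Chebyshev's inequality and convex duality. ∎

We need two more lattice quantities. With $\rho^*(xy)=\rho_x+\rho_y$, put
$$\Omega(\rho_1,\rho_2)=\sum_{e,f}K(e,f)^2\rho_1^*(e)\rho_2^*(f),\qquad \kappa=\sup\frac{\langle j_1,Kj_2\rangle}{\mathcal E(\rho_1,j_1)\,\mathcal E(\rho_2,j_2)}. \tag{6}$$
The first is the counterpart of the cutoff-dependent diagram of [1]. In the second, the supremum is over nonzero closed pairs on the two lattices. It is finite by (2) and (5), and two linked plaquettes show that it is positive.

In the continuum, a *profile* is a density $\rho=\phi^2$ on $\mathbb R^3$ with $\int\rho\le1$, together with a divergence-free field $j$. Its cost and the Gauss integral of two profiles are
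$$E=\int|\nabla\phi|^2+\frac{|j|^2}{4\rho},\qquad H=\frac1{4\pi}\iint [j_1(x)\times j_2(y)]\cdot\frac{x-y}{|x-y|^3}.$$
Define
$$\mathcal M_0(\beta)=\sup\Big\{H+4\Big(G_0\,n\!\int\!\rho_1\rho_2\Big)^{1/2}:\ n\ge0,\ E_1+E_2+n\le\beta\Big\},$$
$$\mathcal M(\beta)=\max\{\mathcal M_0(\beta),\,\kappa\beta^2/4\}. \tag{7}$$
These are finite by the Sobolev and HLS inequalities. The dilation $\rho\to s^3\rho(sx)$, $j\to s^4j(sx)$, $n\to s^2n$ multiplies the costs by $s^2$ and the two terms of $\mathcal M_0$ by $s^4$ and $s^{5/2}$. Hence
$$t^{5/4}\mathcal M(\beta)\le\mathcal M(t\beta)\le t^2\mathcal M(\beta),\qquad t\ge1. \tag{8}$$

In Sections III–VI we fix a free energy $b=b(L)$ with $(\log L)^{C_0}\le b=o(L)$, where $C_0$ is a large absolute constant. We put
$$R=\sqrt{L/b},\qquad S=\sqrt{b(b+R)},\qquad \beta=b/L^{1/3},\qquad M(b)=L^{2/3}\mathcal M(\beta)\asymp bS.$$
By dilation,
$$L^{2/3}\mathcal M_0(\beta)=\sup_{E_1+E_2+n\le1}\Big\{b^2H+4b^{3/2}R^{1/2}\Big(G_0n\!\int\!\rho_1\rho_2\Big)^{1/2}\Big\}. \tag{9}$$
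We shall show that $M(b)$ is the linking number available at free energy $b$. Powers of $L$ are $e^{o(b)}$, so the probability of closing is immaterial. We may also confine each walk to a box $B$ of side $L^2$ about its root.

## III. Calculating the Fluctuations of the Gauge Field

In this section $P_2$ is unconditioned, and $\ell,J$ refer to it. Let $N(f)$ count its crossings of $f$ in either direction, and set
$$\nu=\tfrac13N+\tfrac23\ell^*,\qquad V(e)=\sum_fK(e,f)^2\nu(f),\qquad \|\psi\|_V^2=\sum_eV(e)(\psi_x^2+\psi_y^2).$$
Each estimate below fails with probability at most $e^{-3b+o(b)}$, and we use $e^{o(b)}$ of them. They therefore hold together on a *good event* of probability at least $1-e^{-2b}$.

For a predictable function $h$ of the next jump, put
$$Z_t=\sum_{\rm jumps}h-\int_0^t\sum_{\rm neighbors}h,\qquad q_t=\frac13\sum_{\rm jumps}h^2+\frac23\int_0^t\sum_{\rm neighbors}h^2 .$$
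Delyon's inequality $e^{x-x^2/6}\le1+x+x^2/3$ [9] shows that $\exp(\lambda Z-\lambda^2q/2)$ is a supermartingale. Use the maximal inequality for $O(\log L)$ dyadic values of $\pm\lambda$. On the good event,
$$\sup_{t\le L}|Z_t|\le C\sqrt{b(1+q_L)}\qquad\text{if }q_L\le L^{10}. \tag{10}$$
The integral in $Z$ vanishes when $h$ is divergence free. In particular, for every deterministic $g$,
$$\mathbb E\exp\big(\langle A,g\rangle-\tfrac12\langle\nu,(K^Tg)^2\rangle\big)\le1. \tag{11}$$

Put $\eta=(\log L)^{-4}$. The following lemma is proved in the Appendix.

**Lemma 2.**

(a) On the good event, $\|\nu\|_1\le CL$ and $\|\nu\|_3\le C(b+L^{1/3})$. Also $\nu(Q)+V(Q)\le Cbr^2$ for all cubes $Q$ of side $r\ge1$.

(b) The functions $\phi\ge0$ in $B$ with $\|\phi\|_2^2\le L$ and $\|\nabla\phi\|_2^2\le b$ are covered by $e^{o(b)}$ deterministic compact classes, each convex in $\phi^2$. On the good event, any $\phi,\phi'$ in one class satisfy
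$$\|\phi\|_V^2\le Cb^2R,\qquad\|\phi-\phi'\|_V^2\le C\eta b^2R.$$

(c) The set of $K^Tu$, with $u$ supported in $B$ and $\|u\|_{3/2}\le1$, is covered by $e^{o(b)}$ balls of radius $\eta$ in the norm $\|\cdot\|_3$.

The main estimate says that $A$ acts like a noise of variance $V$ on all test currents for which $K^Tu$ is small. Its proof uses the PAC-Bayesian method of randomizing the test vector [10].

**Lemma 3.** Fix $e^{o(b)}$ deterministic edge weights $w\ge0$ with $\|w\|_1\le CL$. On the good event, for each $w$ and all $u=u_1+u_2$ on the edges meeting $B$ with $\|u_i\|_1\le L^{10}$,
$$\langle A,u\rangle\le\sqrt{\langle V,w\rangle U}+U+C\sqrt{\log L}\,\langle|u_2|,\sqrt V\rangle+CS(1+\|K^Tu\|_3), \tag{12}$$
where $U=1+\sum u_1^2/w$.

*Proof.* Average (11) over a deterministic law $\pi$ for $g$. Apply Markov's inequality and then the Gibbs variational inequality. Outside probability $e^{-3b}$, every law $\pi'$ with independent coordinates and mean $\lambda u$ satisfies
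$$\lambda\langle A,u\rangle\le\tfrac12\lambda^2\|\nu\|_3\|K^Tu\|_3^2+\tfrac12\sum_eV(e)\operatorname{Var}_{\pi'}g_e+D(\pi'|\pi)+3b, \tag{13}$$
where $D$ is the relative entropy.

Under $\pi$, let $g_e$ be a centered Gaussian of variance $\lambda w_e/s$ plus $\sum_\delta\delta\,n_{e,\delta}$. Here $\delta$ runs over the numbers $\pm2^i$ with $L^{-12}\le2^i\le L^{12}$. The $n_{e,\delta}$ are Poisson variables with equal means that sum to one. All variables are independent. We use all integers $1\le s\le L^2$ and all dyadic $\lambda\in[L^{-12},L^{12}]$.

To form $\pi'$, shift the Gaussians by $\lambda u_1$. For each $e$ choose $\delta_e$ with the sign of $u_2(e)$ and $\delta_e^2\asymp\log L/(V(e)+L^{-22})$. Give $n_{e,\delta_e}$ the mean $\lambda u_2(e)/\delta_e$, and the other Poisson variables the mean zero. Then
$$\operatorname{Var}_{\pi'}g_e=\frac{\lambda w_e}s+\lambda u_2(e)\delta_e,\qquad D\le\frac{\lambda sU}2+1+C\lambda\log L\sum_e\frac{u_2(e)}{\delta_e}.$$
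Insert this into (13), divide by $\lambda$, and take $s$ to be the least integer above $\sqrt{\langle V,w\rangle/U}$. This gives the first three terms of (12), up to $O(1)$. Optimizing the remaining terms over $\lambda$ gives the fourth, because $b(b+L^{1/3})\le CS^2$. ∎

As a first consequence, for all $\psi$ supported in $B$,
$$\sum_eA(e)^2(\psi_x^2+\psi_y^2)\le CS^2\big(\|\nabla\psi\|_2^2+R^{-2}\|\psi\|_2^2\big). \tag{14}$$
To see this, take $\psi\ge0$ and normalize the last bracket to $b$. Let $\psi'$ be a fixed member of the class of $\psi$, and $w=(\psi'^2)^*$. For $\|\xi\|_2^2=b$ apply (12) to $u=\xi\sqrt{(\psi^2)^*}$ and $u_1=\xi\sqrt w$. Since $\|u\|_{3/2}\le Cb$, Lemma 2(b) gives $\langle A,u\rangle\le CbS$. This is (14).

## IV. Calculation of Upper Bound

Let $W(b)$ be the supremum of
$$\langle j_1,Kj_2\rangle+\sqrt{2n\,\Omega(\rho_1,\rho_2)} \tag{15}$$
over closed pairs of mass at most $L$ and $n\ge0$, subject to $\mathcal E_1+\mathcal E_2+n\le b$. We claim that for every $\delta>0$, uniformly in the roots,
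$$\mathbb P(m\ge k)\le e^{-b+o(b)},\qquad k=W(b)+\delta bS. \tag{16}$$

For $b'\le b$, let $\Phi(b')$ be the maximum of $\langle j,A\rangle$ over closed pairs in $B$ of mass $L$ and cost at most $b'$. By Lemma 2 and (5), these pairs are covered by $e^{o(b)}$ compact convex cells. Within a cell, $\phi$ stays in one class and $K^Tj$ varies by at most $C\eta b$ in $\|\cdot\|_3$.

In each cell let $z'=(\rho',j')$ minimize the cost. This pair is deterministic. Put $w=\phi'_x\phi'_y$ and $n=b'-\mathcal E(z')$. For another member $z=(\rho,j)$ of the cell, we estimate $\langle A,u\rangle$ with $u=j-j'$.

Let $\varepsilon=1/\log L$. Call an edge *smooth* if $|\phi-\phi'|\le\varepsilon\phi'$ at both ends and $|j|,|j'|\le\varepsilon w$. Let $u_1$ be the restriction of $u$ to smooth edges, and $u_2$ the rest.

**Smooth edges.** On these, $F=(1+O(\varepsilon))j^2/4w$ along the whole segment from $z'$ to $z$. All other terms of (3) are convex. Minimality of $z'$ therefore gives
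$$\mathcal E(z')\le(1-s)\mathcal E(z')+s\mathcal E(z)-s(1-s)\sum\frac{u_1^2}{4w}+C\varepsilon b.$$
Taking $s=\sqrt\varepsilon$, we find $U\le4n+o(b)$.

**Other edges.** Let $d_e$ be the sum of the costs of $z$ and $z'$ on $e$, so that $\sum d_e\le2b$. Then
$$|u_2(e)|\le C\varepsilon^{-1}\big(\sqrt{d_e}\,|\phi-\phi'|^*(e)+d_e\big).$$
Indeed, if the first smoothness condition fails at one end, then $\phi,\phi'\le2|\phi-\phi'|/\varepsilon$ there, and (5) applies. If only the second fails, (4) gives $\max(|j|,|j'|)\le Cd_e/\varepsilon$. Since $V\le Cb$, Lemma 2(b) yields
$$\sqrt{\log L}\,\langle|u_2|,\sqrt V\rangle\le C(\log L)^{3/2}b^{3/2}(\sqrt{\eta R}+1)=o(bS).$$

**The variance.** We have $\langle V,w\rangle=\langle\nu,v\rangle\le Cb^2R$, where $v(f)=\sum_eK(e,f)^2w_e\le Cb$. By (10),
$$|\langle N-\ell^*,v\rangle|\le Cb^2\sqrt R=o(bS^2).$$
As $w\le\frac12\rho'^*$, it follows that $\langle V,w\rangle\le\frac12\Omega(\rho',\ell)+o(bS^2)$. Also $\Omega(\rho',\ell)\le Cb^2R$.

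Lemma 3 now shows that, on the good event,
$$\Phi(b')\le\max_{\rm cells}\Big[\langle j',KJ\rangle+\sqrt{2n\,\Omega(\rho',\ell)}\Big]+o(bS).$$
Each bracket is a deterministic concave function of $(\ell,J)$. For closed pairs it can exceed $W(b)$ only if $\mathcal E(\ell,J)>b-b'$. Lemma 1 for $P_2$ thus gives
$$\mathbb P(\Phi(b')\ge k)\le e^{-(b-b')+o(b)}.$$
If instead $\Phi(b')<k$, Lemma 1 for $P_1$ gives $\mathbb P(m\ge k\mid P_2)\le e^{-b'+o(b)}$.

Let $b'$ run over the multiples of $b/i$, and split according to the largest one with $\Phi(b')<k$. The total probability is at most $e^{-b(1-1/i)+o(b)}$. Since the integer $i$ is arbitrary, (16) follows.

## V. Calculation of Continuum Limit

We now prove
$$W(b)\le(1+o(1))M(b) \tag{17}$$
by the concentration-compactness method [11], passing freely to subsequences.

Take near-maximizers of (15). Rescale space by $1/R$, and define step functions $\hat\rho=(R/b)\rho$ and $\hat j=(R^2/b)j$. Let $\mu_i$ be the measure which gives each rescaled edge its summand in (3), divided by $b$. By (5), the measure
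$$\omega=\mu_1+\mu_2+\sum_i(\hat\rho_i+|\hat j_i|+|\hat j_i|^{3/2})\,dx$$
has bounded mass.

Successive extraction of the heaviest unit balls gives at most countably many centers, labeled by $\alpha$, with diverging mutual distances. Seen from center $\alpha$, the measures $\omega,\mu_i$ converge vaguely to $\omega^\alpha,\mu_i^\alpha$. All unit balls far enough from sufficiently many centers have arbitrarily small $\omega$-mass.

Near center $\alpha$, Rellich's theorem gives $\hat\rho_i\to\rho_i^\alpha$ in $L^2_{\rm loc}$. Also $\hat j_i\to j_i^\alpha$ weakly in $L^{3/2}$, with $j_i^\alpha$ divergence free. The measure $\mu_i^\alpha$ dominates the cost density of this profile. For the gradient term this is lower semicontinuity. For the current term, insert $a=\hat a(x/R)/R$ in (3) and optimize over smooth $\hat a$. If $h_1,h_2$ denote the masses of $\mu_1^\alpha,\mu_2^\alpha$ at an atom of $\omega^\alpha$, then
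$$\sum_\alpha(E_1^\alpha+E_2^\alpha)+\sum_{\rm atoms}(h_1+h_2)+\lim n/b\le1. \tag{18}$$

**The variance term.** A fixed lattice translation changes $\hat\rho_i$ by $o(1)$ in $L^2$, and $K^2$ is summable. On a unit cube $Q$, Sobolev's inequality gives $\int_Q\hat\rho_i^2\le C\omega(3Q)^2$. With (2) we obtain
$$\frac{\Omega(\rho_1,\rho_2)}{b^2R}\to8G_0\sum_\alpha\int\rho_1^\alpha\rho_2^\alpha. \tag{19}$$

**Long distances.** Split $K=K_<+K_>$ smoothly at distance $\sigma R$. The rescaled kernel $R^2K_>$ converges uniformly to a truncated Gauss kernel, which is continuous and vanishes at infinity. Letting $L\to\infty$ and then $\sigma\to0$, we get from HLS
$$b^{-2}\langle j_1,K_>j_2\rangle\to\sum_\alpha H(j_1^\alpha,j_2^\alpha).$$

**Short distances.** Only finitely many atoms have $\omega^\alpha$-mass above a given $\delta$. Surround each by a cube $Q$ of side $\tau$. Let $\zeta$ be a cutoff supported in $Q$, equal to one on $Q/2$, with slope $O(1/\tau)$. Write $\zeta j$ for $\zeta_x\zeta_yj$. We take limits in the order $L\to\infty$, $\sigma\to0$, $\tau\to0$, $\delta\to0$.

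By HLS, a cube $Q'$ of side $\sigma$ contributes at most $C\omega(3Q')^{4/3}$ to $b^{-2}\langle j_1,K_<j_2\rangle$. Up to $O(\delta^{1/3})$, this quantity is therefore the sum of $b^{-2}\langle\zeta j_1,K_<\zeta j_2\rangle$ over the selected atoms. Here $K_<$ may be replaced by $K$. The difference is at most $C\prod_i\|j_i^\alpha\|_{L^{3/2}(Q)}$ in the limit, which vanishes with $\tau$.

It remains to close the currents $\zeta j_i$. Work in lattice units, with $r=\tau R$. Let $y$ be the $\|\cdot\|_{3/2}$ norm of $j_i$ on the shell where $\zeta$ varies. The shell avoids the atom, so $y/b$ vanishes in our limits. The divergence of $\zeta j_i$ has sum zero and $\|\cdot\|_{6/5}$ norm at most $Cy/\sqrt r$. By the dual of the Sobolev–Poincaré inequality, it is cancelled by a current $j''$ in $Q$ with
$$\|j''\|_2\le Cy/\sqrt r,\qquad\|j''\|_{3/2}\le Cy.$$
Carry $j''$ on the density $y/r$ in $Q$, whose square root is tapered linearly to zero in $2Q$. This costs at most $Cy$.

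The pair $(\zeta^2\rho_i,\zeta j_i)$ costs at most $(h_i+o(1))b$, because $\tau^{-2}\int_Q\rho_i^\alpha\le C\|\rho_i^\alpha\|_{L^3(Q)}\to0$. By subadditivity, $\zeta j_i+j''$ belongs to a closed pair of cost at most $(h_i+o(1))b$. The definition of $\kappa$ and (2) now give
$$\limsup b^{-2}\langle j_1,Kj_2\rangle\le\sum_\alpha H(j_1^\alpha,j_2^\alpha)+\kappa\sum_{\rm atoms}h_1h_2. \tag{20}$$

Divide $\lim n/b$ among the centers in proportion to $\int\rho_1^\alpha\rho_2^\alpha$. By (19) and (20), the value of (15) is at most a sum over centers and atoms, plus $o(bS)$. By (9) and (8), a center or atom which uses a share $s$ of (18) contributes at most $M(sb)\le sM(b)$. This proves (17).

## VI. Calculation of Lower Bound

Place the roots at $0$ and $(\frac12,\frac12,\frac12)$. We show that for every $\delta>0$,
$$\mathbb P\big(m\ge(1-\delta)M(b)\big)\ge e^{-(1+\delta)b}\qquad\text{for large }L. \tag{21}$$

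Consider a closed pair of mass $T$ whose density is positive precisely on a cube. Define a Markov chain on the cube by the rates
$$r_{xy}=\frac{\phi_y}{\phi_x}e^{\vartheta_{xy}},\qquad 2\phi_x\phi_y\sinh\vartheta_{xy}=j_{xy}. \tag{22}$$
Its stationary law is $\rho/T$ and its mean current over time $T$ is $j$. Its relative entropy with respect to the free walk with the same initial law is $\sum\rho_x(r_{xy}\log r_{xy}-r_{xy}+1)=\mathcal E$. By the entropy inequality, an event of probability $1-o(1)$ for this chain has free probability at least $e^{-(1+o(1))(\mathcal E+1)}$.

### A. The tight link

Choose fixed closed pairs of cost at most $\frac12$ each, with $\langle j_1,Kj_2\rangle$ close to $\kappa/4$. After adding a small constant, their densities are positive on cubes containing the roots.

Run the chains (22) for the times $b\|\rho_i\|_1=o(L)$, and return to the roots in boundedly many steps. By the ergodic theorem the currents are $bj_i+o(b)$. The total cost is at most $b+o(b)$.

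Next let each walk follow a fixed path into a half-space, make a closed excursion there for the remaining time, and retrace the path. This has probability at least $L^{-C}$ by the reflection principle. Choose the two half-spaces disjoint from each other and from the cubes. The excursions then add nothing to $m$. This proves (21) with $\kappa b^2/4$ in place of $M(b)$.

### B. The extended link

Call a profile *regular* if it has mass one and $\rho=\rho_0+c\psi^2$. Here $c>0$, $\psi$ is the Dirichlet ground state of a cube centered at the origin, and $\rho_0\ge0$ and $j$ are smooth with compact support inside the cube. The Appendix shows that regular profiles suffice in (9).

A regular profile $(\hat\rho,\hat j)$ gives a closed lattice pair of mass $L$. Take $\rho=(1+o(1))(b/R)\hat\rho(x/R)$, with $\psi$ replaced by the lattice ground state. Let $j_e$ be the flux of $bR^{-2}\hat j(x/R)$ through the plaquette dual to $e$. The cost is $bE+o(b)$, and $\langle j_1,Kj_2\rangle=b^2H+o(b^2)$.

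In particular $H\le\kappa E_1E_2$ for regular profiles, so that
$$\mathcal M(\beta)=\kappa\beta^2/4+O(\beta^{5/4}). \tag{23}$$
Part A therefore settles the case $\beta\to\infty$. From now on we may assume that $\beta$ has a finite limit.

**Lemma 4.** Let $\rho$ be the lattice density of a fixed regular profile. Let $(\rho,j)$ be closed, with $|j|\le C\phi_x\phi_y$ and $\mathcal E\le Cb$. Let $a$ be divergence free and obey (14) in place of $A$, and let $|v|\le C$. With probability at least $e^{-\mathcal E-o(b)}$, the free walk closes at time $L$ and
$$\langle J,a\rangle=\langle j,a\rangle+o(bS),\qquad\langle\ell,v\rangle=\langle\rho,v\rangle+o(L).$$
The errors are uniform in $j,a,v$.

*Proof.* Run the stationary chain (22) during $[R^2,L-R^2]$. Its rates are bounded, and $\sum\rho_x(r_{xy}-1)^2\le Cb$. Its Dirichlet form is at least $\mathcal D(g)/L$, where $\mathcal D(g)=\sum\phi_x\phi_y(g_x-g_y)^2$.

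The function $\phi$ is comparable to a multiple of the ground state of a cube with spectral gap of order $R^{-2}$. Hence $R^{-2}\|\phi g\|_2^2\le C\mathcal D(g)$ when $\langle\rho,g\rangle=0$. Also $|\Delta\phi|\le CR^{-2}\phi$ in the cube, so for such $g$
$$\|\nabla(\phi g)\|_2^2=\mathcal D(g)-\langle g^2,\phi\Delta\phi\rangle\le C\mathcal D(g).$$

We use the following bound for stationary chains ([12], Lemma 2.4): the variance of $\int_0^Th$ is at most $CT\|h-\mathbb Eh\|_{-1}^2$, where the norm is dual to the Dirichlet form. For $h=v$ it gives $CLR^2=o(L^2)$.

The quantity $\langle J,a\rangle$ is a martingale plus the time integral of $h(x)=\sum_y(r_{xy}-1)a_{xy}$. The martingale has variance at most $CbS^2$ by (14). For centered $g$, Cauchy–Schwarz and (14) give
$$|\langle\rho,hg\rangle|\le C\sqrt b\,S\sqrt{\mathcal D(g)}.$$
So the integral also has variance at most $CbS^2=o(b^2S^2)$. The entropy inequality now applies to the middle time interval.

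In time $R^2$, the free walk goes between the root and any given point of the cube with probability at least $cR^{-3}$. By (14), $|a|\le CS$. Lemma 1 and (14) bound the expectation of $e^{\pm c\langle J,a\rangle/S}$ on such a piece by a constant, for small $c$. We can thus attach both end pieces at polynomial cost, while changing $\langle J,a\rangle$ by only $O(S\log L)$. ∎

Fix regular profiles and $n$ which nearly attain (9). Fix a smooth function $0\le\chi\le\hat\rho_1$, close to $\hat\rho_1$ and compactly supported inside its cube. It is evaluated at $x/R$ on the lattice. Put $X=\int\chi\hat\rho_2>0$.

Apply Lemma 4 to $P_2$, with $v=\chi$ and $a=K^Tj_1$. This field is $O(b/R)$, so it obeys (14). With probability at least $e^{-bE_2-o(b)}$, the walk closes, the good event holds, and
$$\langle j_1,A\rangle=b^2H+o(bS),\qquad\langle\ell,\chi\rangle=LX+o(L). \tag{24}$$

We next build a current which lets $P_1$ follow the short-distance fluctuations of $A$. Cut off $G$ to a finitely supported $G'$ with $\|\nabla(G'-G)\|_2\le\delta'$, and put $K'=\operatorname{curl}G'$. We claim that both
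$$\langle\chi K'J,KJ\rangle\quad\text{and}\quad\langle\chi K'J,K'J\rangle\quad\text{equal}\quad(4G_0+O(\delta'))LX+o(L). \tag{25}$$

Each is a quadratic form in $J$. Its symmetrized kernel $\Gamma(f,f')$ is $O((1+|f-f'|)^{-2})$ and is divergence free in both variables. Adding the jumps one at a time writes the form as $\sum_fN(f)\Gamma(f,f)+2Z_L$. Here $Z$ is the martingale with integrand $h_t(f)=\sum_{f'}\Gamma(f,f')J_{t-}(f')$.

By (10), for all $f$ in $B$,
$$\sup_th_t(f)^2\le Cb\Big(1+\sum_{f'}\Gamma(f,f')^2\nu(f')\Big).$$
Since $\beta$ is bounded, Lemma 2(a) gives $\|\nu\|_2^2\le CL$. Hence $q_L\le CbL$, and (10) gives $|Z_L|\le Cb\sqrt L=o(L)$. In the diagonal sum, (10) lets us replace $N$ by $\ell^*$. Then (2) and (24) prove (25).

Now set
$$u=\operatorname{curl}(\chi\,G'J),\qquad\theta=\sqrt{\frac{bn}{G_0XR^3}}.$$
The current $u$ is divergence free, and $\|u-\chi K'J\|_2\le C\sqrt L/R$. By (10), $A^2\le Cb(1+V)$, so the sum of $A^2$ over the cube is at most $Cb(R^3+L)$. From (25) and $\chi\le\hat\rho_1$ we therefore get
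$$\theta\langle u,A\rangle=(4+O(\delta'))\,b^{3/2}R^{1/2}\sqrt{G_0nX}+o(bS),$$
$$\sum\frac{\theta^2u^2}{4\phi_x\phi_y}\le(1+O(\delta'))\,bn+o(b).$$

The cross term with $j_1$ in the cost is negligible. Indeed, summation by parts moves the curl onto $j_1/\phi_x\phi_y$, whose differences are $O(R^{-2})$. This leaves $O(\theta\|J\|_1R^{-2})=o(b)$. By (4), the pair $(\rho_1,j_1+\theta u)$ costs at most $b(E_1+n+O(\delta')+o(1))$. Moreover $|\theta u|\le C\theta b\le Cb/R$.

Given $P_2$, we may thus apply Lemma 4 to $P_1$ with this pair and $a=A$. The resulting linking number is $\langle j_1+\theta u,A\rangle+o(bS)$, which comes arbitrarily close to (9) in ratio. Together with part A, this proves (21).

## VII. Final Result

Let $\gamma$ be the best constant in the Gagliardo–Nirenberg inequality $\int\phi^4\le\gamma\|\nabla\phi\|_2^3\|\phi\|_2$ on $\mathbb R^3$. This constant is known to govern large intersections of random walks [13]. Define
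$$c_1=\frac{10}3\Big(\frac3{64\,G_0\gamma}\Big)^{2/5},\qquad c_2=\frac2{\sqrt\kappa},$$
$$I(\mu)=\min\Big\{c_2\sqrt\mu,\ \ \inf_{\rm profiles}\Big[E_1+E_2+\frac{(\mu-H)_+^2}{16\,G_0\int\rho_1\rho_2}\Big]\Big\}, \tag{26}$$
with $0/0=0$. The known values $G_0\approx0.2527$ and $\gamma\approx0.0407$ give $c_1\approx6.1$.

**Theorem.** There is an absolute constant $C_1$ such that the following holds for adjacent roots as $L\to\infty$.

1. If $L^{1/4}(\log L)^{C_1}\le k=o(L^2)$, then
$$-\log\mathbb P(m\ge k)=(1+o(1))\,L^{1/3}I(k/L^{2/3}). \tag{27}$$

2. There is $\mu_c\in(0,\infty)$ such that $I(\mu)=c_1\mu^{4/5}$ for $\mu\le\mu_c$, and $I$ is not analytic at $\mu_c$. As $\mu\to\infty$, $I(\mu)\sim c_2\sqrt\mu$. Thus, in the range of part 1,
$$-\log\mathbb P(m\ge k)\sim\begin{cases}c_1\,(k^4/L)^{1/5},&k\le\mu_cL^{2/3},\\ c_2\,\sqrt k,&k\gg L^{2/3}.\end{cases}$$

3. If $(\log L)^{C_1}\le p=o(L)$, then
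$$\langle|m|^p\rangle^{1/p}\sim L^{2/3}\sup_{\mu>0}\mu\,e^{-L^{1/3}I(\mu)/p}. \tag{28}$$
This is asymptotic to $L^{1/4}\big(\frac{5p}{4ec_1}\big)^{5/4}$ for $p\ll L^{1/3}$, and to $\big(\frac{2p}{ec_2}\big)^2$ for $p\gg L^{1/3}$.

The same formulas hold when the probability or moment is summed over all positions of the second root. Up to the factor of the volume, this is the ensemble of [1].

*Proof.* By (8), $\mathcal M$ is continuous and strictly increasing. By (7), its inverse is $I$. Part 1 follows from (16), (17), (21) and (8).

For part 2, first take $j_1=j_2=0$ and let $d$ be the total gradient cost. Then $\int\rho_1\rho_2\le\gamma(d/2)^{3/2}$, and this is sharp for $\rho_1=\rho_2$. Maximizing $4\sqrt{G_0n\gamma}\,(d/2)^{3/4}$ under $d+n=\beta$ gives $d=3\beta/5$ and the value $(\beta/c_1)^{5/4}$.

Now let the currents use a share $s$ of the unit budget in (9). The Sobolev and HLS inequalities give $H\le Cs$. Hence
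$$\mathcal M_0(\beta)\le\max_{0\le s\le1}\big[C\beta^2s+(1-s)(\beta/c_1)^{5/4}\big].$$
For small $\beta$ the maximum is at $s=0$, and it exceeds $\kappa\beta^2/4$. So $I=c_1\mu^{4/5}$ near zero. The behavior at infinity is (23). The largest interval $(0,\mu_c]$ on which the power law holds is therefore finite, and $I$ cannot be analytic at its end.

For part 3, reversing one polymer shows that $m$ is symmetric. We have
$$\mathbb P(|m|\ge M(b))\le e^{-cb}\qquad\text{for all }b\ge p.$$
For $b\le\delta_0L$, with some $\delta_0>0$, this follows from part 1, which holds along every sequence $b=o(L)$. For $b\ge CL$ it follows from $|m|\le CN_1N_2$, where the numbers of jumps $N_i$ have Poisson tails. Monotonicity covers the values in between.

By (8), the values $|m|\ge M(s_0p)$ are then negligible for large $s_0$. Slice the remaining range at the levels $M(sp)$, with $s$ in a fine grid, and apply part 1. This gives $\langle|m|^p\rangle^{1/p}\sim\sup_se^{-s}M(sp)$, which is (28). The two special cases have $s=5/4$ and $s=2$.

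Finally, the upper bound (16) is uniform in the roots, and at most $C(N_1+N_2)^3$ translations give $m\ne0$. Summing over the second root therefore introduces only negligible polynomial factors. ∎

## VIII. Summary

We have calculated the tail of the linking number of two ideal lattice polymers to leading logarithmic order, and with it the high topological moments. Formula (26) contains three mechanisms: random contacts in compressed coils, coherent circulation of whole coils, and a tight, multiply wound link. Only the first contributes below $\mu_cL^{2/3}$.

The constants $\kappa$ and $\mu_c$ are characterized variationally but not evaluated. Unequal lengths and excluded volume are not treated.

## IX. Appendix

**Proof of Lemma 2(a).** The number $N_2$ of jumps is Poisson with mean $6L$, which gives the bound on $\|\nu\|_1$.

From any starting point, the time spent in a cube of side $r$ and the number of visits to it have mean at most $Cr^2$. By the Markov property they have exponential tails on this scale. A union bound over polynomially many cubes gives the bound for $\nu(Q)$. It passes to $V(Q)$ because $K^2$ is summable.

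Castell ([14], Proposition 1) proves that, for small $c>0$, $\log\mathbb Ee^{c\|\ell\|_3}=o(y_L)$ whenever $y_L\gg L^{1/3}$. Since $y_L$ is arbitrary, this logarithm is $O(L^{1/3})$. Given the sequence of sites visited, each holding time has mean $L/(N_2+1)$. On $N_2\le CL$, Jensen's inequality transfers the exponential bound to the numbers of visits. Chebyshev's inequality then bounds $\|\nu\|_3$.

**Proof of Lemma 2(b).** Let $\psi_r$ be the average of $\psi$ over dyadic cubes of side $r$. Part (a) and Poincaré's inequality give
$$\|\psi_r\|_V\le C\sqrt{b/r}\,\|\psi\|_2,\qquad\|\psi_r-\psi_{2r}\|_V\le C\sqrt{br}\,\|\nabla\psi\|_2.$$
Summing over scales up to $r\asymp\|\psi\|_2/\|\nabla\psi\|_2$, we get
$$\|\psi\|_V^2\le Cb\,\|\psi\|_2\|\nabla\psi\|_2. \tag{29}$$
This proves the first bound.

Let $r\ge1$ be the least power of two not below $\eta R$. Round $\phi_r$ down to a multiple of $h=\eta\sqrt{b/R}$, and call the result $\bar\phi$. It is nonzero on at most $L/(r^3h^2)\le\eta^{-5}$ cubes. There are thus at most $\exp(C\eta^{-5}\log L)$ possibilities for $\bar\phi$.

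Define the class of $\bar\phi$ by
$$\|(|\phi-\bar\phi|-h)_+\|_2\le C\eta\sqrt L.$$
The square of the left side is convex in $\phi^2$. The classes cover the given set by Poincaré's inequality. For two members of a class, apply (29) to $(|\phi-\phi'|-2h)_+$. This gives $C\eta b^2R$. The remainder contributes at most $Ch^2L=C\eta^2b^2R$.

**Proof of Lemma 2(c).** Since $\|u\|_1\le CL^2$, the part of $K$ at distances above $L^3$ contributes $O(1/L)$. Split the rest into $O(\log L)$ dyadic shells $K_r$, with $|K_r|\le Cr^{-2}$.

Call a cube $Q$ of side $r$ heavy if $\|u\|_{3/2,Q}>\delta$. The light cubes contribute to $K_r^Tu$ a vector whose cubed norm is at most $C\sum_{\rm light}\|u\|_{3/2,Q}^3\le C\delta^{3/2}$.

On the heavy cubes, $u$ has $\|\cdot\|_1$ norm at most $Cr\delta^{-1/2}$, while $\|K_r(e,\cdot)\|_3\le C/r$. By Maurey's sampling lemma [15], their contribution lies within $C\delta^{-1/2}i^{-1/2}$ of an average of $i$ vectors $\pm Cr\delta^{-1/2}K_r(e,\cdot)$.

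Take $i=\lceil\delta^{-2}\rceil$ and $\delta^{1/2}=c\eta/\log L$. The total error is at most $\eta$, and the number of centers is at most $\exp((\log L)^C)$. This number and the number of classes in (b) are $e^{o(b)}$ once $C_0$ is large.

**Regular profiles.** Convolution with a probability density $\chi_\sigma^2$, where $\chi_\sigma$ is smooth and supported in a ball of radius $\sigma$, does not raise $E$. As $\sigma\to0$ it changes $(\rho,j)$ by $o(1)$ in $L^2\times L^{3/2}$, where both terms of (9) are continuous.

Before convolving, push the profile forward by a smooth 1-Lipschitz map with bounded range which is the identity on $|x|\le2r$. This preserves $\operatorname{div}j=0$ and does not raise the current cost. Let $\zeta$ be a cutoff between the radii $r$ and $2r$. The part $\zeta^2\rho$ is unchanged, and the rest has mass $o(1)$ as $r\to\infty$. After convolution, the gradient cost of that rest is at most its mass times $\|\nabla\chi_\sigma\|_2^2$. Since $\rho,j\in L^1$, the convolved profile changes by $o(1)$ in $L^2\times L^{3/2}$.

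We now have a smooth profile of compact support. Multiply it by a number slightly below one, and fill up the mass with the squared ground state of a very large cube. By subadditivity the added cost is arbitrarily small, and a slight dilation removes it.

## References

[1] F. Ferrari, H. Kleinert and I. Lazzizzera, Eur. Phys. J. B **18**, 645 (2000); cond-mat/0003355.

[2] B. Duplantier, Commun. Math. Phys. **82**, 41 (1981); M. Otto, cond-mat/0309184.

[3] J. Arsuaga et al., J. Phys. A **40**, 1925 (2007); E. Panagiotou, K. C. Millett and S. Lambropoulou, J. Phys. A **43**, 045208 (2010).

[4] C. Even-Zohar, J. Hass, N. Linial and T. Nowik, *Invariants of random knots and links*, arXiv:1411.3308.

[5] M. Otto and T. A. Vilgis, *Topological interactions in DNA catenanes*, cond-mat/9711278.

[6] J. F. Marko, Phys. Rev. E **79**, 051905 (2009).

[7] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010), Chap. 4.

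[8] L. Bertini, A. Faggionato and D. Gabrielli, *Flows, currents, and cycles for Markov chains: large deviation asymptotics*, arXiv:1408.5477.

[9] B. Delyon, Electron. J. Probab. **14**, 752 (2009); see also B. Bercu and T. Touati, arXiv:1810.10590.

[10] O. Catoni and I. Giulini, arXiv:1712.02747; B. Chugg and A. Ramdas, arXiv:2508.06483.

[11] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984); Rev. Mat. Iberoam. **1**, 145 (1985).

[12] T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).

[13] X. Chen, *Random Walk Intersections: Large Deviations and Related Topics* (AMS, 2010).

[14] F. Castell, Ann. Probab. **38**, 927 (2010).

[15] G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle 1980–81, Exp. V.
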